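# COSPECTRAL POINTS IN SMOOTH CONVEX DOMAINS

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension $n\ge5$ we construct a strictly convex Euclidean domain with real-analytic boundary containing two points that have the same pointwise Weyl counting function, although no isometry of the domain takes one to the other. In every dimension $n\ge 4$ we construct noncongruent domains of this kind that are homophonic at their centers. The proofs transplant the eigenfunctions invariant under a compact group.

## 1. Introduction

This paper concerns the echolocation problem of Wyman and Xi [13], which asks whether one can hear where a drum of known shape has been struck. We show that in general one cannot, even when the drum is a convex Euclidean domain with real-analytic boundary, as close to a ball as we please.

Let $\Omega\subset\mathbb R^n$ be a bounded domain, and let $\{e_j\}$ be a real orthonormal basis of eigenfunctions, $-\Delta e_j=\lambda_je_j$, for a given boundary condition. The *pointwise counting function* at $p\in\Omega$ is
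$$N^\Omega_p(\lambda)=\sum_{\lambda_j\le\lambda}e_j(p)^2 .$$
Informally, it lists the frequencies excited by a blow at $p$ and the loudness of each. It carries the same information as the heat kernel at $(p,p)$ for all times.

Two points $p,q\in\Omega$ are *cospectral* if $N^\Omega_p=N^\Omega_q$, and *similar* if an isometry of $\Omega$ takes $p$ to $q$. Following [13], two pointed domains $(\Omega,p)$ and $(\Omega',p')$ are *homophonic* if $N^\Omega_p=N^{\Omega'}_{p'}$. Similar points are cospectral. Question 1.1 of [13] asks whether the converse holds on compact connected manifolds, with or without boundary.

Our main result answers this question for smooth Euclidean domains of dimension at least five. Throughout, *strictly convex* means that the boundary has positive principal curvatures.

**Theorem 5.1.** *Let $k\ge1$ and $n\ge5k$. There exist a bounded strictly convex domain $\Omega\subset\mathbb R^n$ with real-analytic boundary, and $2^k$ points of $\Omega$, such that*

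(i) *the points are mutually cospectral for the Dirichlet condition, and*

(ii) *no two of them are similar.*

*If $n\ge7k$, the domain and the points can be chosen so that (i) also holds for the Neumann condition and for every Robin condition with constant coefficient.*

The simplest example is explicit. Write $X=(x,y,z)\in\mathbb R^3\times\mathbb R\times\mathbb R$, let $\varepsilon>0$ be small, and set
$$\Omega=\bigl\{\,|X|^2+|X|^6+\varepsilon z\,(|x|^4-6|x|^2y^2+y^4)<2\,\bigr\}.\tag{1.1}$$
For every $0<t<1$, the points $(0,0,t)$ and $(0,0,-t)$ are Dirichlet cospectral and not similar.

The same method shows that the sound at one point does not determine the shape of a smooth convex drum.

**Theorem 5.2.** *Let $k\ge1$ and $n\ge4k$. There exist $2^k$ pairwise noncongruent, bounded, centrally symmetric, strictly convex domains in $\mathbb R^n$ with real-analytic boundary that are mutually homophonic at their centers for the Dirichlet condition. If $n\ge6k$, they can be chosen homophonic also for the Neumann condition and for every Robin condition with constant coefficient.*

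Wyman and Xi proved that cospectral points are similar for disks, for rectangles, and for generic metrics on closed manifolds. Buser, Conway, Doyle and Semmler [4] had earlier found homophonic nonconvex polygons, whose disjoint union is a disconnected counterexample. The first connected counterexample, the $30$–$60$–$90$ triangle with the Dirichlet condition, is due to Dixon, Miah, Safronov, Snyder, Vakaryuk and Wyman [6]. Fan, Kong and Xi [7] then gave examples on lens spaces and closed hyperbolic surfaces, and Neumann examples on a triangle and a slit rectangle. All of these Euclidean examples have corners, and they depend on reflection across straight sides. To our knowledge, no smoothly bounded Euclidean example was previously known, in any dimension, for either theorem.

Two limitations should be noted. Theorem 5.1 leaves open the smooth domains of dimensions two, three and four. Also, Theorem 5.2 compares only the eigenfunctions that are heard at the center, and we do not claim that the domains are isospectral. It therefore does not settle Kac's problem [9, 10] for smooth domains.

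The idea of the proofs is as follows. A point fixed by a compact group of isometries hears only the invariant eigenfunctions, and the eigenvalue problem for invariant functions can have a symmetry that the domain lacks. For a group of order two, this is the mechanism of the slit rectangle in [7]. We use connected rotation groups instead, so that a wall of the quotient is an axis of rotation and creates no corner.

For (1.1), the invariant problem is the odd part of the Dirichlet problem on a three-dimensional section. This section has the symmetries of a square. The two classes of reflections of the square become conjugate in a group of symmetries twice as large. Subgroups that become conjugate in an index-two overgroup were used by Brooks [2] and by Brooks, Gornet and Perry [3] to put two spectrally equivalent structures on one space. The two classes of reflections of a square also underlie the mixed boundary value problems of Levitin, Parnovski and Polterovich [11]. For the Neumann and Robin conditions we use an isoparametric quartic of Cartan [5]. That argument is related to the fact that an isometry of leaf spaces respecting mean curvature preserves the basic spectrum [1].

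In §2 we collect the spectral facts that we need. In §3 we describe our domains and give a test for congruence. The transplantation theorem is proved in §4, and the examples are assembled in §5.

## 2. Pointwise Spectral Theory

Let $\Omega\subset\mathbb R^n$ be a bounded open set with smooth boundary and outer unit normal $\nu$. We impose either the Dirichlet condition or the condition $\partial_\nu u+\alpha u=0$ with $\alpha\in\mathbb R$ constant. We call the latter a Robin condition, so that the Neumann condition is the case $\alpha=0$.

We use the following standard consequences of elliptic theory (see, for instance, [8]). The spectrum is discrete. The eigenspace $E_\lambda(\Omega)$ is finite-dimensional, and its elements are real-analytic in $\Omega$ and smooth on $\overline\Omega$. Conversely, a solution $u\in C^2(\Omega)\cap C(\overline\Omega)$ of $-\Delta u=\lambda u$ that vanishes on $\partial\Omega$ lies in the Dirichlet eigenspace. We put $E_\lambda(\Omega)=0$ if $\lambda$ is not an eigenvalue.

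The jump of $N_p^\Omega$ at $\lambda$ is
$$A^\Omega_\lambda(p)=\sum_u u(p)^2,\tag{2.1}$$
where $u$ runs over any orthonormal basis of $E_\lambda(\Omega)$. Two counting functions agree exactly when all their jumps agree.

**Lemma 2.1.** *Let $K$ be a compact group of isometries of $\Omega$ fixing $p$. Then the sum (2.1) may be taken over an orthonormal basis of the space $E_\lambda(\Omega)^K$ of $K$-invariant eigenfunctions.*

*Proof.* Averaging over $K$ is the orthogonal projection of $E_\lambda(\Omega)$ onto $E_\lambda(\Omega)^K$, and it does not change values at $p$. Hence every element of the orthogonal complement vanishes at $p$. $\square$

We also need a theorem of Schwarz.

**Theorem 2.2** ([12])**.** *Let $K\subset O(n)$ be a compact group whose algebra of invariant polynomials is generated by $p_1,\dots,p_r$. Then every smooth $K$-invariant function on $\mathbb R^n$ equals $\varphi(p_1,\dots,p_r)$ for some $\varphi\in C^\infty(\mathbb R^r)$.*

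## 3. Polynomial Perturbations of the Ball

Our domains are built from two quartic forms. Both come from the polynomial
$$f(s,y)=s^4-6s^2y^2+y^4=\operatorname{Re}(s+iy)^4 .$$

**Construction 3.1.** For $m=4$ and $m=6$ we define a quartic form $F$ on $\mathbb R^m$ and a compact group $K$ preserving it.

(a) For $m=4$, write $w=(x,y)\in\mathbb R^3\times\mathbb R$ and put $F(w)=f(|x|,y)$. The group $K=O(3)$ acts on $x$.

(b) For $m=6$, write $w\in\mathbb C^3$ and $w\cdot w=w_1^2+w_2^2+w_3^2$, and put
$$F(w)=2|w\cdot w|^2-|w|^4 .$$
The group $K$ consists of the maps $w\mapsto e^{i\phi}Aw$ with $A\in O(3)$.

In case (b), multiplying by a phase makes $w\cdot w$ real and nonnegative. The vectors $\operatorname{Re}w$ and $\operatorname{Im}w$ are then orthogonal, and the first is at least as long as the second. Thus every $K$-orbit contains a point $(s,iy,0)$ with $s\ge y\ge0$, and
$$F(s,iy,0)=2(s^2-y^2)^2-(s^2+y^2)^2=f(s,y).\tag{3.1}$$

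**Lemma 3.2.** *In both cases $F$ maps the unit sphere onto $[-1,1]$. Each of the sets*
$$M_\pm=\{w:|w|=1,\ F(w)=\pm1\}$$
*spans $\mathbb R^m$, and $M_+$ is not homeomorphic to $M_-$.*

*Proof.* The first assertion follows from $f(\cos\theta,\sin\theta)=\cos4\theta$.

For $m=4$, the set $M_+$ consists of the two-sphere $\{y=0\}$ and the two points $(0,\pm1)$. The set $M_-$ consists of the two two-spheres $\{|x|=|y|=1/\sqrt2\}$. Both sets span, and they have three and two components respectively.

For $m=6$, equation (3.1) gives
$$M_+=\{e^{i\phi}a: a\in S^2\},\qquad M_-=\{(a+ib)/\sqrt2: a,b\in S^2,\ a\perp b\}.$$
Both sets span $\mathbb C^3$ over $\mathbb R$. The first is $(S^1\times S^2)/\{\pm1\}$, which has infinite fundamental group. The second is homeomorphic to $SO(3)$, which has finite fundamental group. $\square$

Now fix $m$, let $n\ge mk$, and write points of $\mathbb R^n$ as
$$X=(w_1,\dots,w_k,z),\qquad w_i\in\mathbb R^m,\quad z\in\mathbb R^{n-mk}.\tag{3.2}$$
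For $a\in\mathbb R^k$ put $Q_a(X)=\sum_ia_iF(w_i)$. The next lemma shows that an orthogonal map cannot change the signs of the coefficients.

**Lemma 3.3.** *Suppose that $|a_1|,\dots,|a_k|$ are distinct and nonzero, and that $|a_i'|=|a_i|$ for all $i$. If $Q_{a'}\circ g=Q_a$ for some $g\in O(n)$, then $a'=a$.*

*Proof.* Renumber so that $|a_1|$ is the largest. On the unit sphere,
$$Q_a(X)\le\sum_i|a_i|\,|w_i|^4\le|a_1| .$$
Equality holds throughout exactly when $X=(w_1,0,\dots,0)$ with $w_1\in M_{\operatorname{sgn}a_1}$. The same applies to $a'$. So $g$ maps $M_{\operatorname{sgn}a_1}$ onto $M_{\operatorname{sgn}a_1'}$, and Lemma 3.2 gives $a_1'=a_1$.

These sets span the first copy of $\mathbb R^m$. Hence $g$ preserves that copy and its orthogonal complement. We restrict to the complement and finish by induction on $k$. $\square$

For a homogeneous polynomial $P$ on $\mathbb R^n$ of degree $d\in\{4,5\}$, and for $\varepsilon>0$, define
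$$\Omega(P)=\{X:|X|^2+|X|^6+\varepsilon P(X)<2\}.$$

**Lemma 3.4.** *For all sufficiently small $\varepsilon$, the set $\Omega(P)$ is a bounded strictly convex domain containing $0$. Its defining polynomial has nonzero gradient on the boundary, which is therefore real-analytic. If $\Omega(P')$ is a second such domain, with the same $d$ and $\varepsilon$, and if $g\in O(n)$ maps $\Omega(P)$ onto $\Omega(P')$, then $P'\circ g=P$.*

*Proof.* The Hessian of $|X|^2+|X|^6$ is at least $(2+6|X|^4)I$. The Hessian of $P$ has norm at most $C|X|^{d-2}\le C(1+|X|^4)$. If $\varepsilon C\le1$, the defining polynomial therefore has Hessian at least $I$ everywhere. Its only critical point is the origin, which lies in $\Omega(P)$. This proves the first two assertions.

The map $g$ preserves $|X|$ and takes boundary to boundary, so $P'\circ g=P$ on $\partial\Omega(P)$. Every ray from $0$ meets this boundary, and the last assertion follows by homogeneity. $\square$

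By the implicit function theorem, $\partial\Omega(P)$ tends smoothly to the unit sphere as $\varepsilon\to0$.

## 4. Transplantation of Invariant Eigenfunctions

By Lemma 3.2, no orthogonal map takes $F$ to $-F$. We now show that the change of sign is nevertheless inaudible at points where $w=0$. In this section there is a single variable $w\in\mathbb R^m$, and all other coordinates are collected in $z\in\mathbb R^\ell$, where $\ell\ge0$.

**Definition 4.1.** For $\Phi\in C^\infty(\mathbb R^2\times\mathbb R^\ell)$, put
$$\rho^\pm(w,z)=\Phi\bigl(|w|^2,\pm F(w),z\bigr),\qquad\Omega^\pm=\{\rho^\pm<0\}.$$
We call $\Omega^+$ and $\Omega^-$ *companions* if they are bounded and connected, and $d\rho^\pm\ne0$ wherever $\rho^\pm=0$.

Companions are invariant under $K$, acting on $w$. They contain the same points of the form $(0,z)$, and $K$ fixes these points.

**Theorem 4.2.** *Let $\Omega^\pm$ be companions containing $p=(0,z)$. Then $N_p^{\Omega^+}=N_p^{\Omega^-}$*

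(i) *for the Dirichlet condition, if $m=4$;*

(ii) *for the Dirichlet condition and every Robin condition, if $m=6$.*

We begin with $m=4$ and the Dirichlet condition. Consider the sections
$$D^\pm=\bigl\{(s,y,z):\Phi\bigl(s^2+y^2,\pm f(s,y),z\bigr)<0\bigr\}$$
of $\Omega^\pm$ by the subspace $\{x=(s,0,0)\}$. By symmetry, $\nabla\rho^\pm$ is tangent to this subspace along it, so $D^\pm$ has smooth boundary. The reflection $s\mapsto-s$ preserves $D^\pm$ and splits each eigenspace orthogonally into even and odd parts. The following lemma is the classical reduction of radial waves in three dimensions to odd waves in one.

**Lemma 4.3.** *Let $(\Omega,D)$ be either of the pairs $(\Omega^\pm,D^\pm)$. The formula*
$$v(s,y,z)=\sqrt{2\pi}\;s\,u\bigl((s,0,0),y,z\bigr)$$
*defines a linear isometry $u\mapsto v$ of $E_\lambda(\Omega)^K$ onto the odd part of $E_\lambda(D)$. Moreover, $\partial_sv(0,0,z)=\sqrt{2\pi}\,u(0,0,z)$.*

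*Proof.* Let $h(s,y,z)=u((s,0,0),y,z)$. This function is even in $s$, so $v$ is odd. It is smooth on $\overline D$ and vanishes on $\partial D$. For $s\ne0$,
$$\Delta(sh)=s\Bigl(h_{ss}+\frac2sh_s+\Delta_{y,z}h\Bigr),\tag{4.1}$$
and the expression in parentheses is $\Delta u$ at $((s,0,0),y,z)$. Hence $v\in E_\lambda(D)$. Polar coordinates in $x$ give
$$\int_\Omega u^2=4\pi\int_{D\cap\{s>0\}}s^2h^2=\int_Dv^2 .$$
The formula for $\partial_sv$ is immediate.

For surjectivity, let $v\in E_\lambda(D)$ be odd. Extend it to a smooth odd function on $\mathbb R^{2+\ell}$. Then $h=v/(\sqrt{2\pi}\,s)$ extends continuously across $s=0$, and it vanishes on $\partial D\cap\{s\neq0\}$. At a boundary point with $s=0$, the normal to $\partial D$ lies in the hyperplane $\{s=0\}$, by symmetry. So $\partial D$ is transverse to that hyperplane, and by continuity $h$ vanishes on all of $\partial D$.

Thus $u(x,y,z)=h(|x|,y,z)$ is continuous on $\overline\Omega$ and zero on $\partial\Omega$. Near an interior point with $s=0$, the power series of $v$ contains only odd powers of $s$. Therefore $h$ is an analytic function of $(s^2,y,z)$ there, and $u$ is analytic throughout $\Omega$. By (4.1), the equation $-\Delta u=\lambda u$ holds for $x\ne0$, and hence everywhere. So $u\in E_\lambda(\Omega)^K$, and its image is $v$. $\square$

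*Proof of Theorem 4.2(i).* For a vector $\xi$ in the $(s,y)$-plane, put
$$B^\pm(\xi)=\sum_v\bigl(\partial_\xi v(0,0,z)\bigr)^2,$$
where $v$ runs over an orthonormal basis of the whole eigenspace $E_\lambda(D^\pm)$. This quadratic form does not depend on the basis. Choose a basis consisting of even and odd functions. The even ones satisfy $\partial_sv(0,0,z)=0$, so Lemmas 2.1 and 4.3 give
$$A_\lambda^{\Omega^\pm}(p)=\frac1{2\pi}B^\pm(1,0).\tag{4.2}$$

Rotation of the $(s,y)$-plane through $\pi/2$ preserves $f$. It is thus an isometry of $D^\pm$ fixing $(0,0,z)$, and it preserves $B^\pm$. A quadratic form on the plane that is invariant under a quarter turn is a multiple of $|\xi|^2$. Hence $B^\pm(\xi)=c^\pm|\xi|^2$.

The rotation $R$ through $\pi/4$ changes $f$ to $-f$. It maps $D^+$ isometrically onto $D^-$ and fixes $(0,0,z)$, so $B^-(R\xi)=B^+(\xi)$. Therefore $c^+=c^-$, and (4.2) completes the proof. $\square$

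We turn to $m=6$, where we can transplant directly from $\Omega^+$ to $\Omega^-$.

**Lemma 4.4.** *Let $m=6$.*

(i) *The $K$-invariant polynomials on $\mathbb R^6$ are generated by $|w|^2$ and $F$.*

(ii) *For either choice of sign, the functions $a=|w|^2$ and $b=\pm F$ satisfy*
$$|\nabla a|^2=4a,\quad\nabla a\cdot\nabla b=8b,\quad|\nabla b|^2=16a^3,\quad\Delta a=12,\quad\Delta b=0.$$

(iii) *The functions $F$ and $-F$ have the same distribution on $S^5$.*

*Proof.* (i) The group $K$ contains elements that act on the plane $\{(s,iy,0)\}$ by changing the sign of $s$, by changing the sign of $y$, and by interchanging $s$ and $y$. For the last, multiply by $i$ and then apply a signed permutation of the coordinates. An invariant polynomial therefore restricts to a polynomial in $s^2+y^2$ and $s^2y^2$, or equivalently in $s^2+y^2$ and $f$. The plane meets every orbit, so the claim follows from (3.1).

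(ii) Put $H=|w\cdot w|^2$, so that $F=2H-a^2$. Since $w\cdot w$ is holomorphic with complex gradient $2w$, we have $\Delta H=16a$ and $|\nabla H|^2=16aH$. Also $\Delta(a^2)=32a$ and $|\nabla(a^2)|^2=16a^3$, and Euler's identity gives $\nabla H\cdot\nabla(a^2)=16aH$. Hence $\Delta F=0$ and
$$|\nabla F|^2=64aH-64aH+16a^3=16a^3 .$$
The remaining identities follow from $\nabla a=2w$ and Euler's identity.

(iii) A homogeneous polynomial $Q$ of degree $d$ on $\mathbb R^6$ satisfies
$$\int_{S^5}\Delta Q=d(d+4)\int_{S^5}Q .$$
Taking $Q=F$ gives $\int_{S^5}F=0$. By (ii),
$$\Delta(F^{j+2})=16(j+2)(j+1)|w|^6F^j .$$
By induction, all odd moments of $F$ on $S^5$ vanish. So the bounded functions $F$ and $-F$ have the same moments, and hence the same distribution. $\square$

*Proof of Theorem 4.2(ii).* Write $\pi^\pm(w,z)=(|w|^2,\pm F(w),z)$, and say that $X^+$ and $X^-$ *correspond* if $\pi^+(X^+)=\pi^-(X^-)$. By Lemma 3.2 the two maps have the same image, so every point has a corresponding point. Since $\rho^\pm=\Phi\circ\pi^\pm$, the correspondence matches $\Omega^+$ with $\Omega^-$ and $\partial\Omega^+$ with $\partial\Omega^-$.

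Let $u\in E_\lambda(\Omega^+)^K$. Extend $u$ smoothly to the whole space and average over $K$. By Theorem 2.2 and Lemma 4.4(i), we have $u=\varphi\circ\pi^+$ with $\varphi$ smooth. Define
$$Tu=\varphi\circ\pi^-\quad\text{on }\overline{\Omega^-}.$$
Then $Tu(X^-)=u(X^+)$ at corresponding points. In particular, $Tu$ does not depend on the choice of $\varphi$, the map $T$ is linear, and $Tu(p)=u(p)$.

Let $\varphi$ and $\psi$ be smooth. The chain rule and Lemma 4.4(ii) express
$$\Delta(\varphi\circ\pi^\pm)\qquad\text{and}\qquad\nabla(\varphi\circ\pi^\pm)\cdot\nabla(\psi\circ\pi^\pm)$$
as functions of $\pi^\pm$, by formulas that do not depend on the sign. At corresponding points we therefore have
$$\Delta Tu(X^-)=\Delta u(X^+),\qquad|\nabla\rho^-|(X^-)=|\nabla\rho^+|(X^+),$$
$$(\nabla Tu\cdot\nabla\rho^-)(X^-)=(\nabla u\cdot\nabla\rho^+)(X^+).$$
The outer normals are $\nabla\rho^\pm/|\nabla\rho^\pm|$. Thus $Tu$ satisfies the same eigenvalue equation and the same boundary condition as $u$.

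Finally, integrating in polar coordinates in $w$ and using Lemma 4.4(iii), we obtain
$$\int_{\Omega^-}(Tu)^2=\int\bigl(\mathbf 1_{\{\Phi<0\}}\varphi^2\bigr)\circ\pi^-=\int\bigl(\mathbf 1_{\{\Phi<0\}}\varphi^2\bigr)\circ\pi^+=\int_{\Omega^+}u^2 .$$
Interchanging the two signs gives an inverse to $T$. So $T$ is an isometry of $E_\lambda(\Omega^+)^K$ onto $E_\lambda(\Omega^-)^K$ that preserves values at $p$. The result follows from Lemma 2.1. $\square$

## 5. Construction of Cospectral Points

Theorem 4.2 compares one point in two domains. To compare two points in one domain, we let the coefficient of $F$ be a coordinate function. The two companions are then mirror images of each other, under a reflection that moves the point.

**Theorem 5.1.** *Let $k\ge1$ and $n\ge5k$. There exist a bounded strictly convex domain $\Omega\subset\mathbb R^n$ with real-analytic boundary, and $2^k$ points of $\Omega$, such that*

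(i) *the points are mutually cospectral for the Dirichlet condition, and*

(ii) *no two of them are similar.*

*If $n\ge7k$, the domain and the points can be chosen so that (i) also holds for the Neumann condition and for every Robin condition with constant coefficient.*

*Proof.* Take $m=4$ for the first assertion and $m=6$ for the second. In the coordinates (3.2), the variable $z$ has at least $k$ components. Put
$$P(X)=\sum_{i=1}^kz_iF(w_i),\qquad\Omega=\Omega(P),$$
with $\varepsilon$ as in Lemma 3.4.

For $\delta\in\{\pm1\}^k$, let $\delta z$ be obtained from $z$ by multiplying its first $k$ components by the $\delta_i$. Fix $t\in\mathbb R^{n-mk}$ with $|t|<1$ and with $|t_1|,\dots,|t_k|$ distinct and nonzero. Our points are
$$p_\delta=(0,\dots,0,\delta t)\in\Omega .$$
We write $p=(0,\dots,0,t)$.

We first prove (i). Let $\Omega_\delta=\Omega\bigl(\sum_i\delta_iz_iF(w_i)\bigr)$. The map $(w,z)\mapsto(w,\delta z)$ is an isometry from $\Omega_\delta$ onto $\Omega$ taking $p$ to $p_\delta$.

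If $\delta$ and $\delta'$ differ only in the $i$-th place, then $\Omega_\delta$ and $\Omega_{\delta'}$ are companions. Here $w_i$ plays the role of $w$ in Definition 4.1, and all the other coordinates play the role of $z$. Changing one sign at a time and applying Theorem 4.2, we find
$$N^\Omega_p=N^{\Omega_\delta}_p=N^\Omega_{p_\delta}$$
for every $\delta$ and for all the boundary conditions claimed.

For (ii), recall that an isometry of $\Omega$ is the restriction of a Euclidean motion. We claim that it fixes the origin. Let $c$ be the center of the unique smallest closed ball containing $\Omega$. Every isometry of $\Omega$ fixes $c$. Since $(w,z)\mapsto(-w,z)$ is one such isometry, $c$ has the form $(0,\zeta)$.

Given $(w,z)\in\Omega$, Lemma 3.2 provides $w'$ with $|w_i'|=|w_i|$ and $F(w_i')=-F(w_i)$ for all $i$. Then $(w',-z)\in\Omega$, and
$$|(w,z)+c|=|(w',-z)-c| .$$
So the ball of the same radius about $-c$ also contains $\Omega$. By uniqueness, $c=0$, which proves the claim.

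Now suppose that an isometry $g$ of $\Omega$ takes $p_\delta$ to $p_{\delta'}$. Then $g\in O(n)$, and $P\circ g=P$ by Lemma 3.4. Differentiating in the direction of the vector $p_\delta$ gives
$$(\partial_{p_{\delta'}}P)\circ g=\partial_{p_\delta}P .$$
But $\partial_{p_\delta}P=\sum_i\delta_it_iF(w_i)$, and likewise for $\delta'$. Lemma 3.3 now forces $\delta'=\delta$. $\square$

For $k=1$ and $m=4$, the proof applies to every point $(0,t)$ with $|t|<1$ and $t_1\ne0$. The points that cannot be located up to symmetry thus include a dense open subset of an $(n-4)$-dimensional section of $\Omega$.

Constant coefficients give the homophonic domains.

**Theorem 5.2.** *Let $k\ge1$ and $n\ge4k$. There exist $2^k$ pairwise noncongruent, bounded, centrally symmetric, strictly convex domains in $\mathbb R^n$ with real-analytic boundary that are mutually homophonic at their centers for the Dirichlet condition. If $n\ge6k$, they can be chosen homophonic also for the Neumann condition and for every Robin condition with constant coefficient.*

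*Proof.* Take $m=4$ or $m=6$, respectively. Consider the $2^k$ domains $\Omega(Q_a)$ with $a=(\pm1,\pm2,\dots,\pm k)$, using one value of $\varepsilon$ that is small enough for all of them. Changing one sign replaces a domain by a companion. By Theorem 4.2, the domains are mutually homophonic at $0$.

Each domain is symmetric about $0$, and a bounded set has at most one center of symmetry. A congruence from $\Omega(Q_a)$ to $\Omega(Q_{a'})$ is therefore an orthogonal map $g$. Lemma 3.4 gives $Q_{a'}\circ g=Q_a$, and Lemma 3.3 gives $a'=a$. $\square$

We close with a nonconvex example, which shows that the sound at a point does not determine the number of boundary components.

**Example 5.3.** Let $D^+$ be the unit disk with four small equal closed disks removed, centered at $(\pm\frac12,0)$ and $(0,\pm\frac12)$. The product of the five quadratic polynomials $|(s,y)-c_j|^2-r_j^2$ defining its boundary circles is a defining function for $D^+$. This product has the symmetries of the square, so it has the form $\Phi(s^2+y^2,f(s,y))$ with $\Phi$ a polynomial.

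By Theorem 4.2(i), the resulting companions $\Omega^\pm\subset\mathbb R^4$ are Dirichlet homophonic at the origin. The boundary of $\Omega^+$ has four components: three copies of $S^3$ and one of $S^2\times S^1$. The boundary of $\Omega^-$ has three: one copy of $S^3$ and two of $S^2\times S^1$.

## References

[1] I. Adelstein and M. R. Sandoval, *Leaf space isometries of singular Riemannian foliations and their spectral properties*, São Paulo J. Math. Sci. 15 (2021).

[2] R. Brooks, *On manifolds of negative curvature with isospectral potentials*, Topology 26 (1987), 63–66.

[3] R. Brooks, R. Gornet and P. Perry, *Isoscattering Schottky manifolds*, Geom. Funct. Anal. 10 (2000), 307–326.

[4] P. Buser, J. Conway, P. Doyle and K.-D. Semmler, *Some planar isospectral domains*, Internat. Math. Res. Notices (1994), no. 9, 391–400.

[5] É. Cartan, *Sur des familles d'hypersurfaces isoparamétriques des espaces sphériques à 5 et à 9 dimensions*, Rev. Univ. Nac. Tucumán Ser. A 1 (1940), 5–22.

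[6] T. Dixon, A. Miah, N. Safronov, S. Snyder, A. Vakaryuk and E. Wyman, *(Not) hearing where certain triangular drums are struck*, arXiv:2607.10556.

[7] S. Fan, S.-L. Kong and Y. Xi, *Hidden symmetries and echolocation*, arXiv:2611.20007.

[8] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[9] C. Gordon, D. Webb and S. Wolpert, *One cannot hear the shape of a drum*, Bull. Amer. Math. Soc. 27 (1992), 134–138.

[10] M. Kac, *Can one hear the shape of a drum?*, Amer. Math. Monthly 73 (1966), no. 4, part II, 1–23.

[11] M. Levitin, L. Parnovski and I. Polterovich, *Isospectral domains with mixed boundary conditions*, J. Phys. A 39 (2006), 2073–2082.

[12] G. W. Schwarz, *Smooth functions invariant under the action of a compact Lie group*, Topology 14 (1975), 63–68.

[13] E. L. Wyman and Y. Xi, *Can you hear your location on a manifold?*, arXiv:2304.04659.
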